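\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ar}{\operatorname{area}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\sect}[1]{\par\vspace{5mm}\noindent\textbf{#1}}
\newcommand{\stat}[1]{\par\vspace{5mm}\noindent\textsc{#1}}
\newcommand{\done}{\begin{flushright}$\square$\end{flushright}}
\begin{document}

\begin{center}
{\large\textbf{On Diophantine sums and the optimality of the golden lattice}}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} Diophantine sum, Fibonacci lattice, tensor product energy, crystallization}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 11K38, 11F20, 52C15}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Diophantine sum behind the theorem of Davenport and behind generalized Dedekind sums is the energy of a lattice for the potential $|xy|^{-p}$. We minimize this energy over all sets of $N$ points in the unit square, with no arithmetic structure assumed. For every sufficiently large $p$ the minimum is determined up to a factor $1+O(1/\log N)$, and its leading constant is given by the Dedekind zeta function of $\mathbb{Q}(\sqrt5)$. For these $p$ the golden rotation is thus asymptotically optimal among all real sequences, and Fibonacci lattices are asymptotically optimal among all point sets on the torus. We also prove that every near minimizer looks like the lattice $\mathbb{Z}[\frac{1+\sqrt5}{2}]$ around most of its points and at most aspect ratios.
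\end{abstract}

\sect{1. Introduction.} Let $\|x\|$ be the distance from $x$ to $\mathbb{Z}$, let $p>1$, and consider the Diophantine sum
\begin{equation}\label{dioph}
\sum_{m=1}^n \frac{1}{m^p\|m\alpha\|^p}.
\end{equation}
B. Borda [3] shows that for $p=2$ this sum gives the main term of the squared $L^2$ discrepancy of the symmetrized lattice of H. Davenport [5], and relates it for even $p$ and rational $\alpha$ to generalized Dedekind sums. Using the evaluation of \eqref{dioph} by J. Beck [1], he finds that the golden ratio $\varphi=\frac{1+\sqrt5}{2}$ gives a smaller $L^2$ discrepancy than any other construction known at the time.

This raises a question which recurs throughout the subject: is the golden ratio extremal only among lattices, or among all configurations? The sum \eqref{dioph} has a natural extension to an arbitrary set $A=\{(x_1,y_1),\dots,(x_N,y_N)\}\subset[0,1]^2$, namely the energy
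\begin{equation}\label{energy}
E_p(A)=\sum_{1\le i<j\le N}\frac{1}{\left(N|x_i-x_j|\,|y_i-y_j|\right)^p}.
\end{equation}
Energies whose potential is a product over the coordinates are called tensor product energies [2]. Fibonacci lattices are the standard candidates for their minimizers, and the asymptotics of their energy is studied by M. Haase and N. Nagel [7]. The proofs of global optimality known to us concern bounded potentials and a bounded number of points. A. Hinrichs and J. Oettershagen [8] treat the periodic $L^2$ discrepancy for small $N$ by computer, and Nagel [9] treats a class of energies for $N=3$ and $N=5$. A related max--min problem for arbitrary sequences is solved by F. Chung and R. Graham [4].

In this paper we find the sharp constant for \eqref{energy} as $N\to\infty$ for all large $p$, and describe the sets which attain it.

\sect{2. The minimal energy.} Let $\zeta_K$ be the Dedekind zeta function of $K=\mathbb{Q}(\sqrt5)$, and put
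\[ C_p=\frac{5^{p/2}\,\zeta_K(p)}{\log\varphi}. \]
Here $C_2/(4\pi^4)=1/(30\sqrt5\log\varphi)$ is the constant found in [1] and [3].

\stat{Theorem 1.} \textit{There is an absolute constant $p_0$ such that for every real $p\ge p_0$ and every $N\ge2$}
\[ \min_{A\subset[0,1]^2,\ |A|=N}E_p(A)=C_pN\log N+O(N). \]
\textit{The implied constant depends only on $p$.}

\vspace{5mm}

The potential is invariant under the maps
\[ \tau_t(x,y)=\sqrt N\,(e^tx,e^{-t}y),\qquad |t|\le T=\tfrac12\log N, \]
up to a factor independent of $t$, and all these aspect ratios contribute to the main term. We follow the Delaunay triangulation of $\tau_tA$ in the maximum norm as $t$ varies. This family of triangulations is used by F. Gu\'eritaud [6] to construct the veering triangulations of I. Agol. An inequality for the area of a triangle, in the spirit of the classical proofs of Thue's circle packing theorem, controls the pairs which correspond to the units of $K$. The pairs which correspond to the other ideals are then reconstructed from these, with a loss linear in the number of defects and quadratic in the strain. This last strategy is modelled on the crystallization theorem of F. Theil [10] for Euclidean potentials.

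\sect{3. The structure of near minimizers.} We regard $\mathbb{R}^2$ as a ring with coordinatewise operations, and write $\Nm z=|z_1z_2|$ and $|z|=\max(|z_1|,|z_2|)$. All distances are taken in this norm, and all squares and rectangles are axis parallel. The ring $\OO=\mathbb{Z}[\varphi]$ is embedded in $\mathbb{R}^2$ by $\varphi\mapsto(\varphi,-1/\varphi)$, as a lattice of determinant $\sqrt5$. A \textit{golden lattice} is a lattice $z\OO$ with $\Nm z=1/\sqrt5$.

A set $Y$ is \textit{$(M,\varepsilon)$-close} to a lattice $L$ if every point of $Y\cap[-M,M]^2$ is within $\varepsilon$ of a point of $L$, and every point of $L\cap[-M,M]^2$ is within $\varepsilon$ of exactly one point of $Y$.

\stat{Theorem 2.} \textit{Let $p\ge p_0$, $H\ge1$ and $0<\varepsilon<\frac14$. Suppose that $|A|=N$ and $E_p(A)\le C_pN\log N+HN$. Let $n_t$ be the number of points $u\in A$ such that $\tau_t(A-u)$ is not $(1/\varepsilon,\varepsilon)$-close to any golden lattice. Then}
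\[ \int_{-T}^T n_t\,\mathrm{d}t=O(HN). \]
\textit{The implied constant depends only on $p$ and $\varepsilon$.}

\vspace{5mm}

The trivial bound is $N\log N$, so for a minimizer the proportion of defects is $O(1/\log N)$. Theorem 2 comes from a nonnegative term which is left over in the proof of Theorem 1.

\sect{4. Generalized Dedekind sums.} The periodic version of \eqref{energy} is
\[ E_p^{\mathrm{per}}(A)=\sum_{1\le i<j\le N}\left(\frac{\pi^2}{N\,|\sin\pi(x_i-x_j)\,\sin\pi(y_i-y_j)|}\right)^p\ge E_p(A). \]
For coprime $a,b$ let $L(a,b)=\{(k/b,\{ak/b\}):0\le k<b\}$. The energy of this lattice is a generalized Dedekind sum in trigonometric form. For example, the finite Fourier transform of the Bernoulli polynomial $B_2$ gives
\[ \sum_{k=0}^{b-1}B_2\left(\frac kb\right)B_2\left(\left\{\frac{ak}{b}\right\}\right)=\frac{1}{36b^3}+\frac{E_2^{\mathrm{per}}(L(a,b))}{2\pi^4b^2}. \]
The golden configurations have the following energies, where $F_n$ is the $n$th Fibonacci number. Evaluations of this kind are known (see [1], [7]), and we include a short proof for completeness.

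\stat{Proposition 3.} \textit{For $p>1$ and $n\ge3$ we have}
\[ \sum_{m=1}^n\frac{1}{m^p\|m\varphi\|^p}\le C_p\log n+O(1), \]
\[ E_p^{\mathrm{per}}(L(F_{n-1},F_n))\le C_pF_n\log F_n+O(F_n). \]
\textit{The implied constants depend only on $p$.}

\sect{5. Conclusions.} Theorem 1 applies in particular to the sets $\{(k/n,\{x_k\}):1\le k\le n\}$. Together with Proposition 3 it gives the following.

\stat{Corollary 4.} \textit{Let $p\ge p_0$. The following hold with implied constants depending only on $p$.}
\begin{enumerate}
\item[(i)] \textit{For arbitrary real numbers $x_1,\dots,x_n$ we have}
\[ \frac1n\sum_{1\le i<j\le n}\frac{1}{(j-i)^p\|x_j-x_i\|^p}\ge C_p\log n-O(1), \]
\textit{and $x_k=k\varphi$ attains this bound up to $O(1)$.}
\item[(ii)] \textit{The Fibonacci lattice $L(F_{n-1},F_n)$ minimizes $E_p^{\mathrm{per}}$ among all sets of $F_n$ points on the torus, up to a factor $1+O(1/n)$.}
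\end{enumerate}
\done

We have not computed $p_0$, and the value given by the proof is large. In particular, the case $p=2$ is not covered. For sets other than lattices the energy \eqref{energy} is also a different quantity from the $L^2$ discrepancy, so our results do not determine the least value of the latter.

\sect{6. The proofs of the theorems.} We may assume that no two points of $A$ share a coordinate, since otherwise the energy is infinite. Choose a lattice $\Gamma$ of determinant 1 close to $\mathbb{Z}^2$, and let $P=A+\Gamma$. If $\Gamma$ is close enough, then $P\setminus A$ does not meet $(1/N,1-1/N)^2$. If $\Gamma$ is generic, then no two of the points $a+\gamma$ share a coordinate. Points, pairs, triangles and areas are always counted modulo $\Gamma$.

We call $t\in[-T,T]$ the time. At time $t$ lengths and areas are measured after applying $\tau_t$. For a pair $e=(u,v)$ of distinct points of $P$ let
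\[ \nu(e)=\log\left(\sqrt5\,N\Nm(v-u)\right), \]
and let $t(e)$ be the value of $t$ for which the two coordinates of $\tau_t(v-u)$ have the same absolute value. The length of $e$ at time $t$ is
\begin{equation}\label{length}
5^{-1/4}\exp\left(\nu(e)/2+|t-t(e)|\right).
\end{equation}
The \textit{position of $z$ relative to $e$} is $(z-u)/(v-u)$, which does not depend on time. Three points of $P$ form a \textit{live} triangle at time $t$ if they lie on the boundary of an \textit{empty} square, that is, one with no point of $P$ in its interior.

Recall that $\OO$ is a principal ideal domain with units $\pm\varphi^j$, that its proper nonzero ideals have norm at least 4, and that $|\xi|\ge1$ for $0\ne\xi\in\OO$. Let
\[ W=\{\varphi,\ \varphi^{-1},\ \varphi^2,\ \varphi^{-2},\ -\varphi,\ -\varphi^{-1}\}\subset\OO. \]
These are the positions of the third vertex of the triangle $\{0,1,\varphi^2\}$ relative to its six ordered sides, and $1-W=W$. On pairs of elements of $\OO$ we define seven \textit{moves} by $\rho(x,y)=(y,x)$ and $\mu_w(x,y)=(x,x+(y-x)w)$, $w\in W$. A \textit{word} is a composition of moves.

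\stat{Proposition 5.}
\begin{enumerate}
\item[(i)] \textit{For all but countably many $t$ the live triangles form a triangulation of the plane with vertex set $P$. There are $2N$ of them, and their total area is $N$.}
\item[(ii)] \textit{Exactly one vertex of a live triangle $\Delta$, called its corner, is a corner of its bounding rectangle. Let $\nu_1,\nu_2$ be the values of $\nu$ on the sides through the corner, and $\nu_3$ its value on the third side. Then}
\[ 20(\ar\Delta)^2=(e^{\nu_1}-e^{\nu_2})^2+2e^{\nu_3}(e^{\nu_1}+e^{\nu_2})+e^{2\nu_3}, \]
\begin{equation}\label{area}
\log(2\ar\Delta)\ge\frac{\nu_1+\nu_2+3\nu_3}{5}.
\end{equation}
\item[(iii)] \textit{There are smooth maps $G_w$, $w\in W$, defined near $(0,0)$, with $G_w(0,0)=w$ and the following property. If $s=\log\Nm z$ and $s'=\log\Nm(1-z)$ are close enough to $0$, then $z=G_w(s,s')$ for some $w\in W$.}
\item[(iv)] \textit{For every $\xi\in\OO$ a word of length $O(\log(2+|\xi|))$ takes $(0,1)$ to $(\xi,\xi+1)$.}
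\end{enumerate}

\noindent\textbf{Proof:} (i) This is the Delaunay decomposition in the maximum norm, see [6] Section 2. It is a triangulation unless some empty square has four points on its boundary, and four such points determine $t$. The number of triangles follows by summing angles. From now on the exceptional times are ignored.

(ii) No vertex is interior to the bounding rectangle. After a translation and reflections the vertices are therefore $(0,0)$, $(x,y')$, $(x',y)$ with $0<x<x'$ and $0<y<y'$. Put $a=xy'$, $b=x'y$ and $c=(x'-x)(y'-y)$. Then
\[ (2\ar\Delta)^2=(x'y'-xy)^2=(a+b+c)^2-4ab=(a-b)^2+2c(a+b)+c^2. \]
The inequality of arithmetic and geometric means gives $2ac+2bc+c^2\ge5(a^2b^2c^6)^{1/5}$, and \eqref{area} follows.

(iii) Bounds on $s,s'$ give bounds on $z_1z_2$ and $z_1+z_2$, hence on $z$. If $s=s'=0$, then $(z_1+z_2,z_1z_2)$ is $(3,1)$, $(1,-1)$, $(-1,-1)$ or $(1,1)$. The last case has no real solution, and the others give $W$. The Jacobian of $(z_1z_2,(1-z_1)(1-z_2))$ is $z_1-z_2$, which does not vanish on $W$. The claim follows by compactness and the inverse function theorem.

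(iv) By subtracting $0$ or $\pm\varphi^i$ greedily for $i=j,j-1,\dots,0$, where $j=O(\log(2+|\xi|))$, we make the first coordinate of $\xi$ bounded and change the second by $O(1)$. We then treat the second coordinate in the same way using $\varphi^{-i}$. Thus $\xi=\sum_{|i|\le j}m_i\varphi^i$ with bounded integers $m_i$. Given a pair $(x,x+\beta)$, a bounded number of moves suffices to multiply $\beta$ by $\varphi^{\pm1}$ or by $-1$, or to add $\pm\beta$ to $x$. We let $\beta$ run through $\varphi^{-j},\dots,\varphi^j$, adding the terms on the way, and then return to $\beta=1$.
\done

Let $\eta>0$ be a sufficiently small absolute constant, and put $R=\eta^{-2}$ and $\delta=\eta^{2/3}$. Unless a subscript says otherwise, implied constants and the positive constants $c_1,c_2,\dots$ are absolute and \textit{independent of $\eta$}. A pair $e$ is \textit{small} if $\nu(e)<-\eta^2$, and is a \textit{unit pair} if $-\eta^2\le\nu(e)\le\eta$. A \textit{unit triangle} is one whose sides are unit pairs. A live unit triangle has area $\frac12+O(\eta)$.

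Let $X_t$ be the total area of the live triangles which are not unit triangles. Let $Z_t$ be the number of points which belong to a small pair of length at most $R$ at time $t$. Let $X$ and $Z$ be their integrals over $[-T,T]$. Note that every pair of length less than $\frac12$ is small.

Consider a point of $A$ counted by $Z_t$ which belongs to no such pair inside $A$. It is within $R+1$ of the boundary of $\tau_t[0,1]^2$, and points of this kind are at least $\frac12$ apart. There are thus $O_\eta(\sqrt Ne^{|t|})$ of them. Using \eqref{length} we get
\begin{equation}\label{Zbound}
Z\le\sum_{e\text{ small}}\left(\log(\sqrt5R^2)-\nu(e)\right)+O_\eta(N),
\end{equation}
where $e$ runs over the ordered small pairs in $A$.

We first show that large empty squares have to be paid for in area.

\stat{Proposition 6.} \textit{There is an absolute constant $s_0$ such that for $s\ge s_0$ the number of live triangles of diameter at least $s$ is $O(X_t/s+Z_t)$.}

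\vspace{5mm}

\noindent\textbf{Proof:} For each empty square of side $s$ take the concentric square of side $s/2$, and let $U$ be the union of these. Let $V$ be the set of points within distance $s$ of $U$ which are vertices of a live triangle of diameter at least $s/4$. Let $m$ be the number of live triangles with all vertices in $V$. Summing angles gives $m\le2|V|$.

Every live triangle of diameter at least $s$ is counted by $m$, because each of its vertices lies on the boundary of an empty square of side $s$. A live triangle which meets $U$ has diameter at least $s/4$, so it is counted as well. Since live unit triangles have area at most 1, we have $\ar U\le X_t+m$.

Let $V'$ consist of the points of $V$ not counted by $Z_t$. Each of them is a corner of an empty square of side $s/8$, which points in one of four directions. In a square of side $s/9$ the points of $V'$ with a given direction form a monotone chain. They are at least $\frac12$ apart, so there are $O(s)$ of them. Hence there are $O(s)$ points of $V'$ within distance $2s$ of any point $z$. On the other hand, the part of $U$ within distance $2s$ of a point of $V'$ has area at least $s^2/4$. Integrating over $z\in U$ gives $|V'|=O(\ar U/s)$. Therefore
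\[ m\le O\left(\frac{X_t+m}{s}\right)+2Z_t, \]
and the claim follows for large $s$.
\done

An ordered pair $e=(u,v)$ of points of $A$ is \textit{good} if it is a unit pair, $|t(e)|\le T-1$, and the set of positions of $P$ relative to each of $(u,v)$ and $(v,u)$ is $(10,\delta)$-close to $\OO$. We identify a good pair with its translates by $\Gamma$, and let $\GG$ be the set of good pairs. For $e\in\GG$ and $\xi\in\OO\cap[-10,10]^2$ let $e[\xi]$ be the point of $P$ whose position relative to $e$ is within $\delta$ of $\xi$. Let $B$ be the integral over $[-T,T]$ of the number of live triangles with a side which is not good.

\stat{Proposition 7.} \textit{We have $B=O(X+Z+N)$. Moreover, at time $t$}
\begin{equation}\label{excess}
\sum_{\Delta\ \mathrm{live,\ not\ unit}}(2\ar\Delta-1)\ge\frac{\eta}{8}X_t-O(Z_t).
\end{equation}

\noindent\textbf{Proof:} A small side is either longer than $R$, or joins two points counted by $Z_t$. By planarity there are at most $3Z_t$ sides of the second kind. So by Proposition 6 only $O(X_t/R+Z_t)$ live triangles have a small side, and each satisfies $2\ar\Delta-1\ge\frac\eta4\ar\Delta-1$. For the other triangles in \eqref{excess}, inequality \eqref{area} gives $\log(2\ar\Delta)\ge\eta/6$, and hence $2\ar\Delta-1\ge\frac\eta4\ar\Delta$. This proves \eqref{excess}, and shows that the sum has $O(X_t+Z_t)$ terms.

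Call a live unit triangle \textit{tame} if its diameter is less than $s_0$. All but $O(X_t+Z_t)$ live triangles are tame. The area and the altitudes of a tame triangle, and the absolute values of the coordinates of its sides, lie between two positive absolute constants. Call a tame triangle \textit{sheltered} if all live triangles meeting its open $12s_0$-neighbourhood are tame.

The triangles meeting this neighbourhood are connected to each other through common sides. Hence a tame triangle which is not sheltered lies within distance $O(1)$ of a tame triangle adjacent to one which is not tame. Comparing areas, we see that all but $O(X_t+Z_t)$ live triangles are sheltered.

Let $e$ be a side of a sheltered triangle, and take positions relative to $e$. The neighbourhood contains $[-11,11]^2$ and meets $O(1)$ triangles. By applying Proposition 5 (iii) successively across common sides, each of them is found to be within $O(\eta)$ of a triangle $\{\alpha,\alpha+\beta,\alpha+\beta w\}$, where $\alpha\in\OO$, $\beta$ is a unit and $w\in W$. In particular, every point of $P$ in $[-10,10]^2$ is within $O(\eta)$ of $\OO$.

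These lattice triangles come from a fixed finite set. They have area $\sqrt5/2$, so they contain no point of $\OO$ other than their vertices. A point of $\OO\cap[-10,10]^2$ lies in one of our live triangles, hence within $O(\eta)$ of the corresponding lattice triangle, and so it is a vertex of the latter. Thus it is within $O(\eta)$ of a point of $P$. That point is surrounded by tame triangles, so all other points of $P$ are at a distance from it bounded below by an absolute constant. The closeness condition in the definition of a good pair follows.

By \eqref{length} we have $t(e)=t+O(1)$. The sides of a sheltered triangle are therefore good, unless $|t|\ge T-O(1)$, or the triangle has a vertex in $A$ within $s_0+1$ of the boundary of $\tau_t[0,1]^2$. These exceptions concern $O(\sqrt Ne^{|t|})$ triangles at time $t$. Integration gives the bound on $B$.
\done

\noindent\textsc{Proposition 8.} \textit{Let $e=(u,v)\in\GG$. For $w\in W$ the triangle $\{u,v,e[w]\}$ is live precisely on a subinterval of $[t(e)-1,t(e)+1]$. Its length $L(e,w)$ is a smooth function, depending only on $w$, of the relative positions of the points $e[\xi]$, $|\xi|\le5$. It equals $\log\varphi$ when these positions are exactly $\xi$. The side $e$ is opposite to the corner for exactly two values of $w$. Every unit triangle with side $e$ is one of these six.}

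\vspace{5mm}

\noindent\textbf{Proof:} First let $w=\varphi^2$. The triangle is a small perturbation of the one with vertices $(0,0)$, $(1,1)$, $(\varphi^2,\varphi^{-2})$. The rectangles having its vertices on their boundary are obtained from its bounding rectangle by moving either the left side to the left, or the bottom side down. Consider
\[ [-\varphi,\varphi^2]\times[0,1]\qquad\text{and}\qquad[0,\varphi^2]\times[-\varphi^{-1},1]. \]
The elements of $\OO$ in the first rectangle are $0,1,\varphi^2,-\varphi$, and those in the second are $0,1,\varphi^2,\varphi$. In both cases one of them lies in the interior of each side. Hence the two extensions stay empty precisely until they reach $e[-\varphi]$ and $e[\varphi]$, respectively. If $a,b,c$ are the relative positions of $e[\varphi^2]$, $e[-\varphi]$, $e[\varphi]$, then
\[ L(e,\varphi^2)=\frac12\log\frac{(a_1-b_1)(1-c_2)}{a_1}, \]
which is $\log\varphi$ in the unperturbed case.

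The other values of $w$ are obtained by taking positions in this picture relative to the other ordered sides of $\{0,1,\varphi^2\}$. This preserves $\OO$ and the corner. The rectangles stay inside $[-5,5]^2$, and their aspect ratios stay between $\varphi^{-3}$ and $\varphi^3<e^2$. The last claim follows from Proposition 5 (iii).
\done

We now let the moves act on good pairs by $\rho(u,v)=(v,u)$ and $\mu_we=(u,e[w])$. Each move is injective on $\GG$. Indeed, if $\mu_w(u,v)=\mu_w(u,\tilde v)$, then the position of $\tilde v$ relative to $(u,v)$ is $1+O(\delta)$, so $\tilde v=v$. Moreover, each move takes only $O(B)$ good pairs out of $\GG$. For if $\mu_we\notin\GG$, then $\{u,v,e[w]\}$ contributes at least $\frac12\log\varphi$ to $B$ by Proposition 8.

If $f=(x,y)$, $\mu_wf$ and $\mu_{1-w}\rho f=(y,f[w])$ are good, then Proposition 5 (iii) gives
\[ f[w]=x+(y-x)\,G_w\big(\nu(\mu_wf)-\nu(f),\ \nu(\mu_{1-w}\rho f)-\nu(f)\big). \]
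Suppose that $he$ is defined and good for all words $h$ of length at most $k$, and let $g$ be a word of length less than $k$. By iterating this formula we express the positions of the two points of $ge$ relative to $e$ as smooth functions of the numbers $\nu(he)$. These functions depend only on $g$, and their value at the origin is the pair $g(0,1)$ in $\OO$. Each is a signed sum of at most $k+1$ products of at most $k$ factors $G_w$. Hence on a cube of absolute size about the origin the absolute values of all their first and second partial derivatives add up to at most $c_1^k$, with $c_1\ge1$.

Let $\GG_k$ be the set of those $e\in\GG$ for which $he$ is defined, good, and satisfies $|\nu(he)|\le(2c_1)^{-k}$ for every word $h$ of length at most $k$. For $e\in\GG_k$ and $g$ of length less than $k$,
\begin{equation}\label{precise}
\text{the position of $ge$ relative to $e$ is within $2^{-k}$ of $g(0,1)$.}
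\end{equation}
Fix an absolute constant $k_0\ge2$ such that the words in Proposition 5 (iv) have length less than $k_0$ for $|\xi|\le5$, and put
\[ S=\sum_{e\in\GG_{k_0}}\nu(e),\qquad Q=\sum_{e\in\GG_{k_0}}\nu(e)^2,\qquad D=|S|+Q+B. \]

\stat{Proposition 9.} \textit{We have $|\GG\setminus\GG_{k_0}|=O(B)$ and $\sum_{e\in\GG}\nu(e)^2=Q+O(\eta^2B)$. For $k\ge k_0$ and any word $h$ of length at most $k$, each of}
\[ |\GG\setminus\GG_k|,\qquad\Big|\sum_{e\in\GG_k}\nu(he)\Big|,\qquad\sum_{e\in\GG_k}\nu(he)^2 \]
\textit{is at most $c_2^kD$.}

\vspace{5mm}

\noindent\textbf{Proof:} There are fewer than $7^{k+1}$ words of length at most $k$. By injectivity, for each of them only $O(B)$ pairs $e$ leave $\GG$ for the first time at its last move. We may assume $\eta\le(2c_1)^{-k_0}$, and then the condition on $\nu$ in the definition of $\GG_{k_0}$ holds automatically. This gives the first two claims.

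For general $k$ and a given $h$, injectivity shows that at most $(2c_1)^{2k}\sum_{f\in\GG}\nu(f)^2$ pairs $e$ have $he\in\GG$ and $|\nu(he)|>(2c_1)^{-k}$. This bounds $|\GG\setminus\GG_k|$. Finally, $h$ maps $\GG_k$ bijectively onto a subset of $\GG$ which differs from $\GG_{k_0}$ in at most $|\GG\setminus\GG_k|+O(B)$ elements. The bounds on the two sums follow.
\done

\noindent\textbf{Proof of Theorem 1:} We start with the lower bound. The first step is to show that the area constraint bounds $S$ from above. By Proposition 5 (i),
\begin{equation}\label{zero}
\int_{-T}^T\sum_{\Delta\text{ live}}(2\ar\Delta-1)\,\mathrm{d}t=0.
\end{equation}
By \eqref{area}, the term of a unit triangle is at least a weighted sum of $\nu$ over its six ordered sides, with weight $\frac3{10}$ for those opposite to the corner and $\frac1{10}$ for the others.

The ordered sides outside $\GG_{k_0}$ occur for a total time $O(B)$, by Propositions 8 and 9. As they satisfy $\nu\ge-\eta^2$, they contribute at least $-O(\eta^2B)$. A pair $e\in\GG_{k_0}$ occurs in exactly the six triangles of Proposition 8, and its six weights add up to 1. We have $L(e,w)=\log\varphi+O(\sum_h|\nu(he)|)$, where $h$ runs over the words of length at most $k_0$. By Proposition 9 and the Cauchy--Schwarz inequality these pairs contribute $S\log\varphi+O(Q+\eta^2B)$. Thus \eqref{excess} and \eqref{zero} give
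\[ S\log\varphi+\frac\eta8X\le O(Q+Z+\eta^2B). \]
Since $B=O(X+Z+N)$ and $\eta$ is small, we obtain
\begin{equation}\label{strain}
S+c_3\eta B\le c_4(Q+Z+N).
\end{equation}

Next we count the good pairs. By Propositions 5 (iii) and 8, a triangle with three good sides is of the form $\{u,v,e[\varphi^2]\}$ for one of its ordered sides $e=(u,v)$. Since $2N$ triangles are live at each time,
\[ 2N\log N\le B+\sum_{e\in\GG}L(e,\varphi^2). \]
For $e\in\GG_{k_0}$, Taylor's formula writes $L(e,\varphi^2)-\log\varphi$ as a fixed linear form in the numbers $\nu(he)$, plus $O(\sum_h\nu(he)^2)$. Proposition 9 therefore yields
\begin{equation}\label{count}
|\GG|\ge\frac{2N\log N}{\log\varphi}-O(D).
\end{equation}

We now estimate
\[ F=2\cdot5^{-p/2}E_p(A)=\sum_{e}\exp(-p\nu(e)), \]
where $e$ runs over all ordered pairs of distinct points of $A$. We keep three disjoint groups of terms. The first consists of the small pairs, and we denote their sum by $F_{\mathrm{small}}$. The second is $\GG_{k_0}$. We have $e^{-x}\ge1-x+\frac13\min(x^2,|x|)$ for all real $x$, so for $p\ge1/\eta$
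\begin{equation}\label{shell}
\sum_{e\in\GG_{k_0}}\exp(-p\nu(e))\ge|\GG|-O(B)+p\left(-S+\frac{Q}{3\eta}\right).
\end{equation}

The third group comes from the ideals of $\OO$ of norm $n\ge4$. Each has a unique generator $\xi$ with first coordinate in $[\sqrt n,\varphi\sqrt n)$. Both coordinates of $\xi$ are larger than 1 in absolute value, and $|\xi|<\varphi\sqrt n$. Let $k=\lceil c_5\log n\rceil$, where $c_5$ is so large that $k\ge k_0$, that $2^{-k}\le n^{-2}/100$, and that the word $g$ which Proposition 5 (iv) assigns to $\xi$ has length less than $k$. For $e=(u,v)\in\GG_k$ let $e_\xi$ be the pair formed by $u$ and the first point of $ge$. It is a pair of points of $A$, and \eqref{precise} shows that
\begin{equation}\label{normn}
|\exp\nu(e_\xi)-n|<\tfrac12.
\end{equation}
In particular, it is neither small nor a unit pair.

We claim that all the pairs $e_\xi$ are distinct. Suppose that $e_\xi=\tilde e_{\tilde\xi}$. Then $e=(u,v)$ and $\tilde e=(u,\tilde v)$ have the same first point, and by \eqref{normn} the elements $\xi,\tilde\xi$ have the same norm $n$. By \eqref{precise} the position $z$ of $\tilde v$ relative to $e$ is within $n^{-2}/30$ of $\xi/\tilde\xi$. This quotient has norm 1, and its first coordinate lies in $(\varphi^{-1},\varphi)$. Since $e$ is good, $z$ is within $\delta$ of some $\beta\in\OO$, which must then be $\varphi^{-1}$, $1$ or $\varphi$. Thus $\tilde v=e[\beta]$, and \eqref{precise} improves the estimate to $|z-\beta|\le n^{-2}/100$. It follows that $|\xi-\beta\tilde\xi|<1$, so $\xi=\beta\tilde\xi$. By the choice of the generators $\beta=1$, and hence $\xi=\tilde\xi$ and $e=\tilde e$.

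The number $\nu(e_\xi)$ is the sum of $\nu(e)$ and of $\log\Nm$ of the relative position of the first point of $ge$. Hence $\nu(e_\xi)-\log n$ is a function of the numbers $\nu(he)$ which depends only on $\xi$, vanishes at the origin, and has first and second derivatives bounded by $n^{O(1)}$ on the cube $|\nu(he)|\le(2c_1)^{-k}$. By $e^{-x}\ge1-x$, Taylor's formula and Proposition 9,
\[ \sum_{e\in\GG_k}\exp(-p\nu(e_\xi))\ge n^{-p}\sum_{e\in\GG_k}\big(1-p(\nu(e_\xi)-\log n)\big)\ge n^{-p}\left(|\GG|-p\,n^{c_6}D\right). \]
For large $p$ the sum of $p\,n^{c_6-p}$ over all ideals of norm $n\ge4$ is at most 1. Adding the three groups and using \eqref{count} and \eqref{shell}, we get
\begin{equation}\label{total}
F\ge\frac{2\zeta_K(p)}{\log\varphi}N\log N+F_{\mathrm{small}}+p\left(-S+\frac{Q}{3\eta}\right)-O(D).
\end{equation}

The implied constant in \eqref{total} does not depend on $p$, which allows us to absorb the last term. We have $|S|=-S+2\max(S,0)$, so \eqref{strain} gives
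\[ |S|+Q+c_3\eta B\le-2S+(3c_4+1)Q+3c_4(Z+N). \]
We fix $\eta$ so small that, in addition to the earlier requirements, $3c_4+1\le2/(3\eta)$ and $c_3\eta\le1$. Then
\[ -S+\frac{Q}{3\eta}\ge\frac{c_3\eta}{2}D-2c_4(Z+N). \]
Finally we choose $p_0$. For large $p$ we have $2c_4p(\log(\sqrt5R^2)-\nu)\le e^{-p\nu}$ for every $\nu\le-\eta^2$. By \eqref{Zbound} this means that $2c_4pZ\le F_{\mathrm{small}}+O_p(N)$. For large $p$ the number $c_3\eta p/2$ also exceeds the implied constant in \eqref{total} by at least 1. Hence for $p\ge p_0$
\begin{equation}\label{final}
F\ge\frac{2\zeta_K(p)}{\log\varphi}N\log N+D-O_p(N).
\end{equation}
Since $D\ge0$, the lower bound is proved.

For the upper bound, take a dilate of $\OO$ of density $N'=N+O(\sqrt N)$ which has at least $N$ points in $[0,1]^2$, and let $A$ consist of $N$ of them. Then
\[ E_p(A)\le\frac N2\left(\frac{\sqrt5N'}{N}\right)^p\sum_{0\ne\xi\in\OO,\ |\xi|=O(\sqrt N)}(\Nm\xi)^{-p}. \]
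In this sum the first coordinate of $\xi$ lies, in absolute value, between constant multiples of $N^{-1/2}$ and $N^{1/2}$. Each ideal therefore occurs at most $2\log N/\log\varphi+O(1)$ times, and $E_p(A)\le C_pN\log N+O_p(N)$.
\done

\noindent\textbf{Proof of Theorem 2:} By \eqref{final} we have $D=O_p(HN)$. Let $M$ be a large absolute multiple of $1/\varepsilon$, and let $k$ be large in terms of $\varepsilon$. By Propositions 8 and 9, the number of live triangles with an ordered side outside $\GG_k$ has integral $O_k(D)$. It is thus enough to show that $u\in A$ is not counted by $n_t$ if it is a vertex of a live triangle all of whose ordered sides are in $\GG_k$.

Let $e=(u,v)$ be a side of this triangle, and take positions relative to $e$. By Proposition 5 (iv) and \eqref{precise}, for each $\xi\in\OO$ with $|\xi|\le M+3$ there is a good pair $f_\xi$ within $2^{-k}$ of $(\xi,\xi+1)$. Any point $y$ of $P$ with $|y|\le M$ is within distance 2 of such a $\xi$. Since $f_\xi$ is good, $y$ is within $2\delta$ of some $\tilde\xi\in\OO$. Since $f_{\tilde\xi}$ is good, $y$ is its first point. Hence the set of relative positions of $A$ is $(M-1,2^{-k})$-close to $\OO$.

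The set $\tau_t(A-u)$ is obtained from this set by multiplying by $z=\tau_t(v-u)$. Proposition 8 gives $|t-t(e)|\le1$, so the coordinates of $z$ and their reciprocals are $O(1)$. Also $\sqrt5\Nm z=1+O(2^{-k})$. For large $k$ the set $\tau_t(A-u)$ is therefore $(1/\varepsilon,\varepsilon)$-close to the golden lattice $(\sqrt5\Nm z)^{-1/2}z\OO$.
\done

\noindent\textbf{Proof of Proposition 3:} In this proof the implied constants may depend on $p$. To $1\le m\le n$ assign $\xi=m\varphi-l\in\OO$, where $l$ is the integer nearest to $m\varphi$. Its coordinates satisfy $|\xi_1|=\|m\varphi\|$ and $\xi_2=\xi_1-\sqrt5m$. Hence
\[ (m\|m\varphi\|)^{-p}=5^{p/2}(\Nm\xi)^{-p}(1+O(1/m)). \]
Since $\xi_2<0$ and $|\xi_2|\asymp m$, each ideal occurs at most $\log n/\log\varphi+O(1)$ times, and the corresponding values of $1/m$ add up to $O(1)$. This proves the first bound.

Now let $N=F_n$. The nonzero elements of $L(F_{n-1},N)$ are represented on the torus by points $(m/N,l/N)$ with $1\le|m|,|l|\le N/2$ and $l\equiv F_{n-1}m\pmod N$. As $\varphi^n=N\varphi+F_{n-1}$, the elements $\xi=(\varphi^nm-l)/N$ belong to $\OO$, and they are distinct. Their coordinates satisfy $|\xi_1|\asymp|m|$ and $|\xi_2|\asymp|l|/N$. Using $\varphi^n=\sqrt5N+O(1/N)$ we find that the term of $E_p^{\mathrm{per}}$ belonging to this difference is
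\[ 5^{p/2}(\Nm\xi)^{-p}\left(1+O\left(\frac1{|m|}+\frac1{|l|}+\frac{|m|+|l|}{N}\right)\right). \]
Each ideal occurs at most $2\log N/\log\varphi+O(1)$ times. Along its generators the error terms are comparable to bounded geometric progressions, so they add up to $O(1)$. Summing over the ideals and multiplying by $N/2$ gives the second bound.
\done

\vspace{5mm}

\noindent\textbf{References}

\begin{enumerate}
\item[{[1]}] J. Beck. \textit{Probabilistic Diophantine approximation. Randomness in lattice point counting.} Springer, Cham, 2014.

\item[{[2]}] D. Bilyk, N. Nagel, I. Ruohoniemi. \textit{Minimizing point configurations for tensor product energies on the torus.} Preprint, 2025.

\item[{[3]}] B. Borda. \textit{On the theorem of Davenport and generalized Dedekind sums.} J. Number Theory 172 (2017), 1--20.

\item[{[4]}] F. R. K. Chung, R. L. Graham. \textit{On irregularities of distribution of real sequences.} Proc. Nat. Acad. Sci. U.S.A. 78 (1981), 4001.

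\item[{[5]}] H. Davenport. \textit{Note on irregularities of distribution.} Mathematika 3 (1956), 131--135.

\item[{[6]}] F. Gu\'eritaud. \textit{Veering triangulations and Cannon--Thurston maps.} J. Topol. 9 (2016), 957--983.

\item[{[7]}] M. Haase, N. Nagel. \textit{Precise asymptotics and exact formulas for tensor product energies of Fibonacci lattices.} arXiv:2605.20895, 2026.

\item[{[8]}] A. Hinrichs, J. Oettershagen. \textit{Optimal point sets for quasi-Monte Carlo integration of bivariate periodic functions with bounded mixed derivatives.} Monte Carlo and quasi-Monte Carlo methods, Springer Proc. Math. Stat. 163 (2016), 385--405.

\item[{[9]}] N. Nagel. \textit{Global optimality of 3- and 5-point Fibonacci lattices for quasi-Monte Carlo integration and general energies.} Preprint, 2025.

\item[{[10]}] F. Theil. \textit{A proof of crystallization in two dimensions.} Comm. Math. Phys. 262 (2006), 209--236.
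\end{enumerate}

\end{document}
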